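# A simpler proof of Friedman's characterization of Skolem systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sy Friedman proved that the stable abstract Skolem systems are exactly the systems that become standard for some real in a ccc extension. We give a simpler proof. One recursion defines both the forcing relation and the almost disjoint codes, and Skolem hulls are preserved because conditions with the same stem are compatible. The forcing argument does not use stability, so it gives a hull-preserving coding of every abstract Skolem system.

## 1. The theorem

### Definitions

We follow the arXiv version of [F]. The letters $\lambda,\mu$ denote nonzero limit ordinals. Levels of $J$-hierarchies are indexed by ordinal height, so $J_\omega=V_\omega$. Definitions use no parameters except those indicated.

For $\delta=\gamma+n$, with $\gamma$ a limit or $0$, let $\operatorname{Seq}(\delta)=\gamma^{<\omega}\cup\delta^{\le n}$. A *system* $\vec F$ consists of partial functions $F^\delta_n:\omega\times\operatorname{Seq}(\delta)\to\delta$, for ordinals $\delta$ and $n\ge1$, where $\delta$ is a limit if $n>1$. Its *hulls* are
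$$H^\lambda_n(x)=\{F^\lambda_n(k,x):k<\omega\},\qquad H^\lambda(x)=\bigcup_nH^\lambda_n(x).$$
For a sequence $y$, "$y\in H$" means that its entries lie in $H$.

The *enumeration* of a hull is its increasing enumeration $\pi:\bar\lambda\to\lambda$. The axioms presuppose that $\bar\lambda$ is a limit. We put $\pi(\bar\lambda+i)=\lambda+i$, and bars denote preimages under $\pi$.

An *abstract Skolem system* satisfies the following.

**(A)** $F_1^\gamma\subseteq F_1^\delta$ for $\gamma\le\delta$, and $x\in H^\lambda_1(x)\subseteq H^\lambda_2(x)\subseteq\cdots$.

**(B)** If $\pi$ enumerates $H^\lambda_n(x)$ and $1\le m\le n$, then for all arguments $k,v$,
$$\pi(F^{\bar\lambda}_m(k,v))\simeq F^\lambda_m(k,\pi(v)),\qquad \pi(F_1^{\bar\lambda+m}(k,v))\simeq F_1^{\lambda+m}(k,\pi(v)).$$

**(C)** $F_1^\lambda=\bigcup_{\delta<\lambda}F_1^\delta$. For each $\lambda$ there is $p\in\lambda^{<\omega}$ such that, for $n\ge1$, we have $F^\lambda_{n+1}(k,x)=y$ iff $F^{\bar\lambda}_{n+1}(k,\bar x)=\bar y$ holds for the enumeration of some hull $H^\lambda_n(z)$ containing $p,x,y$.

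To use $\vec F$ as a predicate, we place $F^\delta_{m+1}$ at position $\delta+m$, so that $F_1^\lambda,F_2^\lambda,\dots$ enter one at a time. (This coding is left implicit in [F]; see the final remark.) Thus we put
$$T_\alpha=\{\langle m,k,y\rangle{}^\frown x: F^\delta_{m+1}(k,x)=y\text{ for some }\delta\text{ with }\delta+m=\alpha\},$$
$$T|\alpha=\{\langle\beta\rangle{}^\frown t:\beta<\alpha,\ t\in T_\beta\},\qquad T=\bigcup_\alpha T|\alpha .$$
Let $M_\lambda=(J^T_\lambda,\in,T|\lambda)$ and, for a real $R$, let $N_\lambda=(J^R_\lambda,\in,R)$.

For either structure $\mathcal S$, let $\operatorname{Def}_1(\mathcal S,x)$ be the set of ordinals $\Sigma_1$-definable in $\mathcal S$ from $x$, and $\operatorname{Def}(\mathcal S,x)$ the set of ordinals definable from $x$. These are the ordinals of the $\Sigma_1$ Skolem hull and of the full Skolem hull of $x$.

An abstract Skolem system is *standard for $R$* if it also satisfies:

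**(D)** $\langle F^\delta_n:\delta<\lambda,\ n<\omega\rangle$ is uniformly $\Delta_1$ over $N_\lambda$.

**(E)** $H_1^\lambda(x)=\operatorname{Def}_1(N_\lambda,x)$. For each $\lambda$ there is $p$ such that $H^\lambda(x)=\operatorname{Def}(N_\lambda,x)$ whenever $p\in H^\lambda(x)$.

For $\lambda>\omega$, the sequence in (D) is a function with values in $N_\lambda$. For $\lambda=\omega$, where its terms may be infinite, (D) refers to the relation $F_1^\delta(k,x)=y$.

A system is *stable* if:

- the enumeration of each $H_1^\lambda(x)$ extends uniquely to a $\Sigma_1$-elementary map $M_{\bar\lambda}\to M_\lambda$;
- for each $\lambda$ there is $p$ such that the enumeration of each $H^\lambda(x)$ containing $p$ extends uniquely to an elementary map $M_{\bar\lambda}\to M_\lambda$.

**Theorem 1** (Friedman [F, Theorem 3]). *$\vec F$ is a stable abstract Skolem system if and only if it is a standard Skolem system for some real in a ccc forcing extension of $V$.*

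### Previous work and what is new

The only earlier proof I know is Friedman's. It uses Jensen–Solovay almost disjoint coding [JS]. The codes come from a scale of functions built in advance. Each function has a prescribed quantifier complexity and dominates those of lower complexity, and their ranges form a tower.

After the decoding lemma, that proof establishes persistence for sets of conditions of matching complexity (Lemma 5 of [F]), definability of forcing by a further induction (Corollary 6), and $\Sigma_n$-genericity (Corollary 7). It obtains (E) by moving the forcing relation along the stability embeddings (Lemma 8).

We keep almost disjoint coding and Friedman's device of padding stems with zeros. Two changes remove the other machinery.

1. **Each code is chosen after the part of the forcing relation it must respect.** It then has countably many requirements, which are met one at a time. This replaces the scale, the tower, the complexity calculations and the separate definability induction.
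2. **An ordinal defined in the extension is determined by a finite stem.** It is therefore already definable in $M_\lambda$. This replaces $\Sigma_n$-genericity and the transfer of forcing along embeddings.

The first idea adapts Jensen's method of sealing predense sets [J70]. The second is a definable form of a familiar argument about $\sigma$-centered forcing. Together they prove the following stronger result.

**Theorem 2.** *Let $\vec F$ be any abstract Skolem system, stable or not. There is a $\sigma$-centered forcing of size at most $\aleph_1$ adding a real $R$ such that (D) holds and, for all $\lambda$ and $x\in\lambda^{<\omega}$,*
$$H_1^\lambda(x)\subseteq\operatorname{Def}_1(M_\lambda,x)=\operatorname{Def}_1(N_\lambda,x),\qquad H^\lambda(x)\subseteq\operatorname{Def}(M_\lambda,x)=\operatorname{Def}(N_\lambda,x).$$

Section 2 sets out routine facts about $J$-hierarchies, and Sections 3–5 contain the argument. No result of [F] and no $\Sigma^*$ theory is used.

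## 2. Preliminaries

We use these basic facts [J72, SZ]. For the effectiveness in (J3), see also [Fu].

**(J1)** Rudimentary functions raise rank by a bounded finite amount, and substituting them into $\Delta_0$ relations gives $\Delta_0$ relations. The relation defined over a set structure by a fixed formula is a rudimentary function of that structure.

**(J2)** The levels $J_\lambda^Z$ are rudimentarily closed and amenable. They have a $\Sigma_1$ Skolem function $h$, defined uniformly in $\lambda$ and $Z$, and every element is $h(k,x)$ for some $k<\omega$ and $x\in\lambda^{<\omega}$. They are the limit stages of a continuous, uniformly $\Sigma_1$ hierarchy of transitive sets $S^Z_\xi$, where $S^Z_{\xi+1}$ is a fixed rudimentary function of $S^Z_\xi$ and $Z\cap S^Z_\xi$.

**(J3)** The elements of $J^R_{\mu+\omega}$ are the values $f(J^R_\mu,R,w)$, with $f$ rudimentary and $w\in J_\mu^R$. A $\Delta_0$ assertion about such values translates into a first-order assertion in $N_\mu$ about the $w$'s. The translation is effective and independent of $\mu$ and $R$.

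**(J4)** Every $\Sigma_1$-elementary substructure of $N_\lambda$ is isomorphic to some $N_{\bar\lambda}$.

### Local recursions

Call $\langle X_\alpha:\alpha\ge\omega\rangle$ *local* in a $J$-hierarchy if each level $\lambda>\omega$ contains the $X_\alpha$ for $\alpha<\lambda$, and one $\Sigma_1$ formula defines $X{\restriction}\lambda$ over each such level. For example, $\langle T_\alpha\rangle$ is local in $M$. Axiom (D) says exactly that $T|\omega$ is recursive in $R$ and $\langle T_\alpha\rangle$ is local in $N$.

**Lemma 3.**

(a) *If $Y$ is local, so is $\langle Y{\restriction}\alpha\rangle$. So is any $X$ satisfying $X_\alpha=f(X{\restriction}\alpha,Y_\alpha)$ with $f$ rudimentary.*

(b) *Suppose (D) holds. Then $M_\lambda\subseteq N_\lambda$, and each $\Sigma_1$ (respectively, definable) relation of $M_\lambda$ is $\Sigma_1$ (respectively, definable) over $N_\lambda$, uniformly in $\lambda>\omega$.*

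*Proof.* (a) The sequence $Y{\restriction}(\mu+n)$ consists of $Y{\restriction}\mu$, defined over level $\mu$ by a fixed formula, and finitely many further values. This gives the first claim.

The assertion $z=X{\restriction}\alpha$ is $\Delta_0$ in $z$ and $Y{\restriction}\alpha$. So it suffices to see that level $\lambda$ contains $X{\restriction}\alpha$ for all $\alpha<\lambda$. Inductively, $X{\restriction}\mu$ is definable over level $\mu$, and so belongs to level $\mu+\omega$. By rudimentary closure, so does each $X{\restriction}(\mu+n)$.

(b) For some constant $d$ we have $S^T_{\mu+n}\subseteq V_{\mu+dn}$. Hence $T\cap S^T_{\mu+n}$ can be computed using the set $T|(\mu+dn)$ in place of $T$. By (a), the structures $(S^T_\xi,\in,T\cap S^T_\xi)$ form a sequence local in $N$. A $\Sigma_1$ formula holds in $M_\lambda$ iff it holds in one of these structures with $\xi<\lambda$. For general formulas, relativize the quantifiers. ∎

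For $\alpha\ge\omega$, let $Q_\alpha$ be the two-sorted structure $(\alpha,\alpha^{<\omega};<,\text{evaluation})$. It defines arithmetic, the usual operations on finite sequences, and a wellordering of $\alpha^{<\omega}$. We code finite objects as sequences.

The bijection $\lambda\to\lambda+n$ sending $i<n$ to $\lambda+i$ and $n+\xi$ to $\xi$ interprets $Q_{\lambda+n}$ in $Q_\lambda$. In particular, $Q_{\lambda+n}$ belongs to level $\lambda+\omega$. Since "$Y=\alpha^{<\omega}$" is $\Delta_0$, the sequence $\langle Q_\alpha\rangle$ is local in every hierarchy. Lemma 3(a) and (J1) now give:

> **Recursion principle.** If a relation $X_\alpha$ is defined over $Q_\alpha$, by a fixed formula, from $\{(\beta,t):\omega\le\beta<\alpha,\ t\in X_\beta\}$ and local input relations, then $X$ is local.

### Sentences about $R$

There is a uniformly $\Sigma_1$ total surjection $\lambda^{<\omega}\to J^R_\lambda$. Send $\langle\xi,k\rangle{}^\frown x$ to $h(k,x)$ if this value is witnessed in $S^R_\xi$, and send all other sequences to $\emptyset$.

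Using this map and dummy quantifiers, we can effectively rewrite any first-order assertion in $N_\lambda$ about ordinals, or finite sequences of them, as
$$N_\lambda\models\neg\exists z_1\,\neg\exists z_2\cdots\neg\exists z_n\ \theta(\vec x,z_1,\dots,z_n).$$
Here $\theta$ is $\Pi_1$, and the parameters $\vec x$ and variables $z_i$ lie in $\lambda^{<\omega}$. Call this expression a *sentence of rank $\lambda+n$*. A $\Pi_1$ assertion is already a sentence of rank $\lambda$. Sentences are syntactic objects, and only their truth depends on $R$.

A sentence of rank $\omega$ is false iff some finite initial segment of $R$ *refutes* it. Refutation is a recursive relation, which we take to be preserved by lengthening the segment.

To each sentence $\sigma$ of rank $\lambda+n>\omega$ we assign *predecessors* $\tau\prec\sigma$ of smaller rank so that, for every $R$,
$$\sigma\text{ is false}\iff\text{some }\tau\prec\sigma\text{ is true}.\tag{1}$$

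- If $n>0$, delete $\neg\exists z_1$ and substitute any value for $z_1$.
- If $n=0$, write $\theta$ as $\forall v\,\chi(v,\vec x)$ with $\chi\in\Delta_0$. For each $\mu<\lambda$ such that the entries of $\vec x$ are below $\mu+\omega$, and each rudimentary $f$, consider
$$\exists w\in J^R_\mu\ \neg\chi(f(J^R_\mu,R,w),\vec x).$$
Entries $\mu+i$ of $\vec x$ are rudimentary in $J^R_\mu$. So (J3) turns this assertion into a sentence about $N_\mu$, of rank below $\mu+\omega$. These sentences are the predecessors.

Both clauses are effective manipulations of formulas and finite lists of ordinals. Hence the sentences of rank at most $\alpha$, and $\prec$ on them, are uniformly definable over $Q_\alpha$. (We omit the rank from the code when it equals $\alpha$.) For $\sigma$ of rank $\lambda$, the relation $\tau\prec\sigma$ is $\Sigma_1$ over $M_\lambda$, since it asserts the existence of $\mu$, a code for $f$, and a finite computation.

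## 3. Which stages need coding

Fix an abstract Skolem system $\vec F$. At each stage, the earlier part of the system either determines the next part or shows that the stage is countable. This idea comes from the proof of [F, Lemma 4]. We include the elimination of the parameter in (C), which uniformity requires.

**Lemma 4.** *Certain ordinals $\alpha\ge\omega$ can be designated as* coding stages *so that the following are uniformly definable over $(Q_\alpha,T|\alpha)$:*

- *whether $\alpha$ is a coding stage;*
- *if it is, a surjection $e_\alpha:\omega\to\alpha^{<\omega}$ taking each value infinitely often;*
- *if it is not, the set $T_\alpha$.*

*Proof.* Let $\alpha=\lambda+n$. From $T|\alpha$ we can read every $F^\delta_m$ with $\delta<\lambda$, and also $F^\lambda_n$ if $n>0$. It suffices to define either a partial map from $\omega$ onto $\lambda$, which yields $e_\alpha$, or the two functions $F^\lambda_{n+1}$ and $F_1^{\lambda+n}$. Write $w\sqsupseteq v$ if every entry of $v$ occurs in $w$.

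Suppose $\pi:\mu\to\lambda$ enumerates $H^\lambda_m(w)$. By (B), $\pi(F^\mu_m(k,\bar w))\simeq F^\lambda_m(k,w)$, so $H^\mu_m(\bar w)=\mu$. This has two consequences.

(i) If $\mu=\lambda$, then $H^\lambda_m(v)=\lambda$ for every $v\sqsupseteq\bar w$. Indeed, this hull contains $\bar w$ by (A) and is closed under $F^\lambda_m$ by (B).

(ii) If $\mu<\lambda$, we can define $\pi$ from $m$, $T|\lambda$ and $f=F^\lambda_m(\cdot,w)$. Search for $\mu'<\lambda$ and $v$ such that the pairs $(F_m^{\mu'}(k,v),f(k))$ form an increasing bijection from $\mu'$ onto $\operatorname{ran}f$. The search succeeds, and any such bijection is $\pi$.

*Case 1: $n>0$ and some $F^\lambda_n(\cdot,w)$ is onto $\lambda$.* Make $\alpha$ a coding stage, using the least such $w$.

Outside Case 1, define a relation $K(k,w,y)$ as follows. If $n=0$, it is the graph of $\bigcup_{\delta<\lambda}F_1^\delta$. If $n>0$, it says that $F^{\bar\lambda}_{n+1}(k,\bar w)=\bar y$ holds for the enumeration of some $H^\lambda_n(z)$ containing $w,y$. These enumerations are definable by (i) and (ii).

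Let $p$ witness (C). If $w\sqsupseteq p$, every hull containing $w$ contains $p$. Therefore
$$K(\cdot,w,\cdot)\text{ is the graph of }F^\lambda_{n+1}(\cdot,w)\quad\text{for all }w\sqsupseteq p.\tag{2}$$

*Case 2: Case 1 fails, and some $K(\cdot,w,\cdot)$ is a partial function onto $\lambda$.* Make $\alpha$ a coding stage, using the least such $w$.

*Case 3: otherwise.* By (i) and (2), every $H^\lambda_{n+1}(w)$ has order type below $\lambda$. Given $x,y$, let $w\sqsupseteq p$ list all their entries below $\lambda$. The search in (ii), with $m=n+1$ and $f=K(\cdot,w,\cdot)$, finds the enumeration $\pi:\mu\to\lambda$ of $H^\lambda_{n+1}(w)$. By (B),
$$F^\lambda_{n+1}(k,x)=y\iff F^\mu_{n+1}(k,\bar x)=\bar y,$$
$$F_1^{\lambda+n}(k,x)=y\iff F_1^{\mu+n}(k,\bar x)=\bar y.$$
So each left side holds iff there is $w_0$ such that, for all $w\sqsupseteq w_0$, the search succeeds and the right side holds. This defines $T_\alpha$ without mentioning $p$. ∎

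## 4. The forcing

Let $r\in2^\omega$ code $T|\omega$ under a recursive numbering of finite sequences. Our real will be $R=r\oplus g$, where $g$ is generic.

We shall choose a set $b_\beta\subseteq\omega$ for each coding stage $\beta$. Let $P_\alpha$ consist of the pairs $(s,u)$, where the *stem* $s$ is in $2^{<\omega}$ and $u$ is a finite set of coding stages below $\alpha$. Put $(t,v)\le(s,u)$ iff $t\supseteq s$, $v\supseteq u$, and
$$t(j)=0\quad\text{whenever }|s|\le j<|t|\text{ and }j\in\bigcup_{\beta\in u}b_\beta .$$
Conditions $(s,u)$ and $(s,v)$ have the common extension $(s,u\cup v)$. Members of $P_\alpha$ that are compatible in a later $P_\beta$ are already compatible in $P_\alpha$: delete the extra ordinals from a common extension.

Coding stages are countable, so $P=\bigcup_\alpha P_\alpha=P_{\omega_1}$. Thus $P$ is $\sigma$-centered and has size at most $\aleph_1$.

### The construction

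Stage $\alpha\ge\omega$ has three steps. The last two occur only at coding stages.

**Step 1: the forcing relation.** For each sentence $\sigma$ of rank $\alpha$, put
$$U_\sigma=\bigcup_{\tau\prec\sigma}W_\tau,\qquad W_\sigma=\{q\in P_\alpha:q\text{ is incompatible with every member of }U_\sigma\}.$$
For $\alpha=\omega$, use instead $U_\sigma=\{(s,\emptyset):(r{\restriction}|s|)\oplus s\text{ refutes }\sigma\}$.

The set $D_\sigma=U_\sigma\cup W_\sigma$ is predense in $P_\alpha$ by definition. We maintain:
$$D_\sigma\text{ is predense in }P_\alpha\text{ for every }\sigma\text{ of rank at most }\alpha.\tag{3}$$

**Step 2: the coding positions.** Using $e_\alpha$, list as $(\sigma_i,(s_i,u_i))$, $i<\omega$, all pairs consisting of a sentence of rank at most $\alpha$ and a condition in $P_\alpha$.

Set $c_\alpha(0)=0$. Given $c_\alpha(i)$, append $c_\alpha(i)+1$ zeros to $s_i$, obtaining $s_i'$. By (3), some $(t,v)\in P_\alpha$ extends both $(s_i',u_i)$ and a member of $D_{\sigma_i}$. Let $\ell$ be the least possible length of such a $t$. Let $c_\alpha(i+1)$ be the least number greater than $\max(\ell,2c_\alpha(i))$ that lies outside
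$$\bigcup\{\operatorname{ran}c_\beta:\beta\in u_0\cup\dots\cup u_i\}.$$
Such a number exists because each $c_\beta$ grows exponentially, so its range has density zero. The construction makes $\operatorname{ran}c_\alpha$ almost disjoint from every earlier $\operatorname{ran}c_\beta$.

**Step 3: the code.** Put $b_\alpha=\{c_\alpha(i):e_\alpha(i)\in T_\alpha\}$.

*Verification of (3).* Predensity persists at limits, where $P_\lambda=\bigcup_{\alpha<\lambda}P_\alpha$, and past noncoding stages, where $P_{\alpha+1}=P_\alpha$.

Let $\alpha$ be a coding stage. Consider a sentence of rank at most $\alpha$ and a condition in $P_{\alpha+1}\setminus P_\alpha$. For some $i$, these are $\sigma_i$ and $(s_i,u_i\cup\{\alpha\})$. Take $(t,v)$ as in Step 2, with $|t|=\ell$. Every $1$ of $t$ beyond $s_i$ lies strictly between $c_\alpha(i)$ and $c_\alpha(i+1)$, hence outside $b_\alpha$. So $(t,v\cup\{\alpha\})$ extends both the given condition and a member of $D_{\sigma_i}$. ∎

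### Truth and decoding

Let $G$ be any $P$-generic filter over $V$. Let $g$ be the union of its stems, and let $R=r\oplus g$.

**Lemma 5.** *A sentence $\sigma$ is true iff $G$ meets $W_\sigma$, and false iff $G$ meets $U_\sigma$.*

*Proof.* By (3), $D_\sigma$ is predense in $P$, so $G$ meets exactly one of $U_\sigma$ and $W_\sigma$. It meets $U_\sigma$ iff $\sigma$ is false. At rank $\omega$ this holds by definition, and at higher ranks by (1) and induction. ∎

**Lemma 6.** *The construction is local in $M$, and (D) holds for $R$.*

*Proof.* Steps 1 and 2 are uniformly first-order over $Q_\alpha$ in $T|\alpha$ and the earlier stages. The recursion on $i$ is expressed by quantifying over its finite initial segments. Only Step 3 also uses $T_\alpha$. The recursion principle gives locality in $M$.

At a coding stage $\alpha$, for $a\in\alpha^{<\omega}$ let $Z_a=\{c_\alpha(i):e_\alpha(i)=a\}$. We claim that
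$$a\in T_\alpha\iff g(j)=0\text{ for all but finitely many }j\in Z_a.\tag{4}$$
If $a\in T_\alpha$, then $Z_a\subseteq b_\alpha$, and some $(s,u)\in G$ has $\alpha\in u$. If $a\notin T_\alpha$, then $Z_a$ is infinite and almost disjoint from every $b_\beta$. Any condition can then be extended by zeros followed by a $1$ at a point of $Z_a$. Genericity gives (4).

Now run the construction with $R$ as its only input, computing $T$ along the way. Read $T|\omega$ from $r$. At stage $\alpha$, perform Step 1. If $\alpha$ is not a coding stage, obtain $T_\alpha$ from Lemma 4. If it is, perform Step 2, obtain $T_\alpha$ from (4), and perform Step 3. By the recursion principle, $\langle T_\alpha\rangle$ is local in $N$. This proves (D). ∎

## 5. Proofs of the theorems

### Proof of Theorem 2

It remains to prove the assertions about hulls. They are trivial for $\lambda=\omega$, so let $\lambda>\omega$.

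By (C), $F_1^\lambda$ is $\Sigma_1$ over $M_\lambda$, so $H_1^\lambda(x)\subseteq\operatorname{Def}_1(M_\lambda,x)$. By Lemma 3(b), every ordinal definable or $\Sigma_1$-definable from $x$ in $M_\lambda$ is so in $N_\lambda$.

Conversely, let $\varphi(x,\cdot)$ define the ordinal $y$ in $N_\lambda$. Choose $\varphi$ to have at most one solution whatever the real $R$ is. In the $\Sigma_1$ case use a formula $h(k,x)=y$, and in general add a uniqueness clause.

For $\eta<\lambda$, let $\sigma_\eta$ be the sentence expressing $N_\lambda\models\neg\varphi(x,\eta)$. These sentences have a common rank $\lambda+n$, with $n=0$ in the $\Sigma_1$ case. Since $\sigma_y$ is false, $U_{\sigma_y}$ contains a condition $(s,u)$. Then
$$y\text{ is the unique }\eta<\lambda\text{ such that }(s,v)\in U_{\sigma_\eta}\text{ for some }v.\tag{5}$$
Indeed, for any such $\eta$ and $v$, Lemma 5 shows that $(s,u\cup v)$ forces both $\varphi(x,y)$ and $\varphi(x,\eta)$ to hold in $N_\lambda$. Hence $\eta=y$.

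The stem $s$ is a finite binary string, so it can be written into a formula and is not needed as a parameter.

*The $\Sigma_1$ case.* The condition in (5) reads
$$\exists v\ \exists\tau\prec\sigma_\eta\ \ (s,v)\in W_\tau .$$
Here $\tau$ has rank below $\lambda$. By Lemma 6 the condition is $\Sigma_1$ over $M_\lambda$ in $x,\eta$. Thus $y\in\operatorname{Def}_1(M_\lambda,x)$.

*The general case.* Use the interpretations of the $Q_{\lambda+i}$ in $Q_\lambda$. Suppose first that no $\lambda+i$ is a coding stage. By Lemmas 4 and 6 and induction on $i$, each $T_{\lambda+i}$ and each stage $\lambda+i$ of the construction is definable over $M_\lambda$. The first fact gives $H^\lambda(x)\subseteq\operatorname{Def}(M_\lambda,x)$. The second, with (5), gives $y\in\operatorname{Def}(M_\lambda,x)$.

Otherwise, let $\lambda+i$ be the first such coding stage. The same induction defines $T|(\lambda+i)$ over $M_\lambda$, and hence defines $e_{\lambda+i}$. Then every ordinal below $\lambda$ is definable in $M_\lambda$, and both conclusions are immediate. ∎

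### Proof of Theorem 1

Suppose $\vec F$ is a stable abstract Skolem system, and take $R$ from Theorem 2. By stability, $H_1^\lambda(x)$ is the set of ordinals of a $\Sigma_1$-elementary substructure of $M_\lambda$ containing $x$. So it includes $\operatorname{Def}_1(M_\lambda,x)$. Likewise, $H^\lambda(x)$ includes $\operatorname{Def}(M_\lambda,x)$ whenever it contains the stability parameter. The corresponding inclusions in Theorem 2 are therefore equalities, which is (E). The forcing is $\sigma$-centered, hence ccc.

Conversely, suppose $\vec F$ is standard for $R$ in an extension. Axioms (A)–(C) are absolute. At $\lambda=\omega$, (E) makes every hull equal to $\omega$, and stability is trivial.

Let $\lambda>\omega$, and let $\pi$ enumerate $H_1^\lambda(x)$. By (E) and (J4), collapsing the $\Sigma_1$ hull of $x$ in $N_\lambda$ gives a $\Sigma_1$-elementary map $j:N_{\bar\lambda}\to N_\lambda$ extending $\pi$. The hull contains the ordinal $\omega$, so $\bar\lambda>\omega$. By Lemma 3(b), $j$ restricts to a $\Sigma_1$-elementary map $M_{\bar\lambda}\to M_\lambda$.

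Any such extension of $\pi$ must be given by
$$h^{M_{\bar\lambda}}(k,z)\longmapsto h^{M_\lambda}(k,\pi(z)).$$
By (J2) it is therefore unique, and it belongs to $V$. The same argument with full hulls and the parameter from (E) gives the second clause of stability. ∎

**Remark.** The forcing direction also holds if stability is stated for the hierarchy $M'$ built from the plain graph $\{(\delta,n,k,x,y):F_n^\delta(k,x)=y\}$. The sequence $\langle T|\alpha\rangle$ is local in $M'$, so the proof of Lemma 3(b) applies with $M'$ in place of $N$. Hulls closed under ($\Sigma_1$-)definability in $M'_\lambda$ are then closed under it in $M_\lambda$, and that is all we used from stability.
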